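\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\en}{[\nabla]}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ric}{\mathsf{Ric}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mass}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\loads}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\tube}{\mathcal{T}}

\begin{document}
\title{Projective hyperbolicity and negative Ricci curvature}
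\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kobayashi, a projective structure on a closed manifold is hyperbolic if it contains a connection with negative Ricci curvature. The converse holds for flat projective structures. It is shown here that the converse fails in every dimension, and hyperbolicity is replaced by a condition that is both necessary and sufficient.

A projectively invariant energy is attached to finite balanced nets of weighted geodesic segments. Hyperbolicity is equivalent to coercivity of this energy on single segments with weights vanishing at their ends. The existence of a representative with negative Ricci curvature is equivalent to its coercivity on all balanced nets. The optimal upper Ricci bound in a projective class is computed exactly by these nets.

Every metric of negative Ricci curvature on a closed manifold has $C^{1}$-small, localized conformal perturbations that remain projectively hyperbolic, although every connection with the same geodesics has Ricci curvature somewhere exceeding a prescribed constant. If the original metric has negative sectional curvature, the perturbations can be taken to have Anosov geodesic flow. Translation-invariant examples on tori show moreover that a projective class can contain a connection with negative Ricci curvature without containing one that also preserves a volume.
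\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A \emph{projective structure} $\en$ is an equivalence class of torsion-free affine connections having the same unparametrized geodesics. Each geodesic carries distinguished \emph{projective parameters}, related to one another by linear fractional transformations. Kobayashi \cite{Kobayashi-flat, Kobayashi-hyperbolic, Kobayashi-survey} used projectively parametrized intervals in the way that holomorphic disks are used in complex geometry, and obtained an intrinsic pseudodistance. The structure is \emph{hyperbolic} if this is a distance. On a bounded convex domain it is the Hilbert distance.

The basic source of hyperbolic structures is Kobayashi's Schwarz lemma \cite{Kobayashi-hyperbolic}, developed further by Har'El \cite{HarEl} and Wu \cite{Wu}, in which the Ricci tensor is the relevant curvature. Consider the following conditions on a projective structure on a closed manifold.
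\begin{itemize}
\item[(H)] It is hyperbolic.
\item[(N)] It contains a connection with negative Ricci curvature.
\item[(V)] It contains a connection with negative Ricci curvature and a parallel volume density.
\end{itemize}
Trivially (V) implies (N), and (N) implies (H) by the Schwarz lemma. For flat structures the three are equivalent. Indeed, a closed hyperbolic flat projective manifold is covered by a properly convex domain \cite{Kobayashi-flat, Kobayashi-survey}, and the affine sphere over this domain, which exists by work of Cheng and Yau \cite{Cheng-Yau}, supplies a connection as in (V); see Loftin \cite{Loftin}.

The problem settled here is whether (H) implies (N) without flatness and, if it does not, what property of the geodesics characterizes (N). The first question is the projective counterpart of Kobayashi's conjecture that a compact hyperbolic K\"ahler manifold has ample canonical bundle, equivalently a K\"ahler metric of negative Ricci curvature, a proof of which is given in the recent preprint \cite{OpenAI}. The projective question is implicit in the work of Kobayashi and Wu, but the author knows of no printed formulation of it as a conjecture, and of no earlier answer in the nonflat case.

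The problem also bears on the projectively invariant Monge-Amp\`ere equation that extends the Cheng-Yau equation to curved structures \cite{Cap-Mettler}. Its solvability far from the flat case is raised in \cite{Fox-covolume}. Condition (V) is necessary for a solution of Cheng-Yau type, and the flat case suggests that (H) might be sufficient.

The answers use the following objects, defined precisely in Section \ref{netsection}. An \emph{edge} is a geodesic segment $\ga$ with a function $u$ along it. It pulls on each of its endpoints with force $u^{2}$ times the inward velocity, and on an $n$-manifold its \emph{energy} is $\int(\dot{u}^{2} - \tfrac{1}{n-1}\ric(\dot{\ga}, \dot{\ga})u^{2})\,dt$. A \emph{net} is a finite collection of edges, and is \emph{balanced} if the forces cancel at every point. The energy of a balanced net depends only on $\en$. The main results are these.
\begin{itemize}
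\item Theorem \ref{dualitytheorem} expresses the optimal upper bound for the Ricci curvature within a projective class as an infimum over balanced nets. In particular, (N) holds if and only if the energy is coercive on balanced nets. By Lemma \ref{linelemma}, (H) is the same condition restricted to single edges with $u$ vanishing at both ends.
\item Theorem \ref{maintheorem} shows that (H) does not imply (N), even for Levi-Civita connections with Anosov geodesic flow. It shows also that in Theorem \ref{dualitytheorem} no fixed bound on the number of edges suffices. By Corollary \ref{allmanifoldscorollary}, every closed manifold of dimension at least three, and every closed surface of negative Euler characteristic, carries an open set of counterexamples.
\item Theorem \ref{torustheorem} shows that (N) does not imply (V) in any dimension greater than two, even for translation-invariant structures on tori.
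\end{itemize}

\begin{example}\label{flatexample}
On a bounded convex domain $\Omega \subset \rea^{n}$ with its flat connection, branching never lowers the energy. Suppose the ray from $x$ with velocity $v$ leaves $\Omega$ at $x + Tv$. Among edges along this ray with $u = 1$ at $x$ and $u = 0$ at the other end, the infimum of the energy is $1/T$, the Funk norm of $v$. Let $a$ be an affine function positive on $\Omega$ and vanishing at $x + Tv$. The projective change of the flat connection by $\si = -da/a$ is again Ricci-flat. By Lemma \ref{identitylemma}, whose proof does not use compactness, every net whose only unbalanced force is $v$ therefore has energy at least $\si(v) = 1/T$. This argument depends on the supporting hyperplane $\{a = 0\}$, which has no counterpart for a general projective structure.
\end{example}

Several ideas in the proofs have antecedents. The use of the Hahn-Banach theorem to characterize the existence of a geometric structure by the absence of a positive cycle follows Sullivan \cite{Sullivan}. The duality between finite networks under tension and monotone vector fields is known in the Euclidean theory of cable webs \cite{BMMS}. Here the tension varies along an edge at a quadratic cost, which accounts for the quadratic term in the transformation law of the Ricci tensor. Lemma \ref{densitylemma} is a variant of the density bound for one-dimensional varifolds \cite{Allard-Almgren}.

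Gulliver \cite{Gulliver} constructed Anosov metrics with regions of positive curvature. What is needed here is positive curvature that no projective change removes. Complex hyperbolic manifolds that escape negativity criteria of any prescribed order were found by Demailly \cite{Demailly}, by a different mechanism.

Section \ref{backgroundsection} recalls the Kobayashi pseudodistance. Section \ref{netsection} introduces nets and restates hyperbolicity in their terms. Section \ref{dualitysection} proves the characterization of (N). Sections \ref{examplesection} and \ref{torussection} construct the examples.

\subsection*{Notational conventions}
In what follows $M$ is a closed, connected, smooth manifold of dimension $n \geq 2$, and $h$ is an auxiliary Riemannian metric with norm $|\cdot|$ and unit sphere bundle $SM$. Connections are smooth and torsion-free. Tensors are smooth unless another regularity is specified. Inequalities between covariant two-tensors refer to their quadratic forms. In particular, \emph{negative Ricci curvature} means $\ric(v, v) < 0$ for all $v \neq 0$, and does not require that $\ric$ be symmetric. A \emph{$\nabla$-geodesic} is affinely parametrized. The letter $C$ denotes a constant that may change from one occurrence to the next.

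\section{Background on the projective pseudodistance}\label{backgroundsection}
The formulas recalled here are classical; see \cite{Kobayashi-survey}. The sign of the projective Schouten tensor is as in \cite[Section 2]{Fox-conelike}.

The connections projectively equivalent to $\nabla$ are those of the form
\[
\nabla^{\si}_{X}Y = \nabla_{X}Y + \si(X)Y + \si(Y)X,
\]
where $\si$ is a one-form. Let $P$ be the symmetric part of $-\tfrac{1}{n-1}\ric$. The corresponding tensor of $\nabla^{\si}$ is given by
\begin{align}\label{ptransform}
P^{\si}(v, v) = P(v, v) + (\nabla_{v}\si)(v) - \si(v)^{2}.
\end{align}
Thus (N) means that $P^{\si} > 0$ for some $\si$.

Let $S(\tau) = \dddot{\tau}/\dot{\tau} - \tfrac{3}{2}(\ddot{\tau}/\dot{\tau})^{2}$ be the Schwarzian derivative. A parameter $\tau$ along a nonconstant $\nabla$-geodesic $\ga(t)$ is \emph{projective} if $S(\tau) = -2P(\dot{\ga}, \dot{\ga})$. When $\dot{\tau} > 0$, this is equivalent to $y = \dot{\tau}^{-1/2}$ solving
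\begin{align}\label{hill}
\ddot{y} = P(\dot{\ga}, \dot{\ga})y.
\end{align}
The notion depends only on $\en$. A \emph{projective map} is a nonconstant geodesic parametrized by a projective parameter ranging over an interval. The \emph{Kobayashi pseudodistance} is the largest pseudodistance on $M$ for which every projective map $(-1, 1) \to M$ is distance nonincreasing, the interval carrying the metric $2|d\tau|/(1 - \tau^{2})$.

It is useful to write the equation for a projective map in a form with bounded coefficients. A geodesic $c(s)$ of $\en$ parametrized by $h$-arclength satisfies $\nabla_{c'}c' = q(c')c'$, where $q(v) = -\tfrac{1}{2}(\nabla_{v}h)(v, v)$. Its tangent is therefore an integral curve of a smooth vector field $\X$ on $SM$. Define a function on $SM$ by
\[
Q(v) = P(v, v) - \tfrac{1}{2}(\X q)(v) + \tfrac{1}{4}q(v)^{2}.
\]
An affine parameter $t(s)$ satisfies $t''/t' = q$. By the chain rule for the Schwarzian, $\tau(s)$ is projective exactly when its Schwarzian is $-2Q(c')$, that is, when the inverse function $s(\tau)$ has Schwarzian $2Q(c')(ds/d\tau)^{2}$. Consequently an immersion $f(\tau)$ is a projective map if and only if $T = f'/|f'|$ and $Z = |f'|^{-1/2}$ satisfy
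\begin{align}\label{system}
T' = Z^{-2}\X(T), \qquad Z'' = -Q(T)Z^{-3}.
\end{align}

The next lemma is the projective version of Brody's theorem \cite{Brody}, with the same rescaling proof; compare \cite{Kobayashi-survey, Wu}. No novelty is claimed for it.

\begin{lemma}\label{brodylemma}
For a projective structure on $M$ the following are equivalent.
\begin{enumerate}
\item\label{br1} It is hyperbolic.
\item\label{br2} There is no projective map $\rea \to M$.
\item\label{br3} There is a constant $C$ such that $(1 - \tau^{2})|f'(\tau)| \leq C$ for every projective map $f:(-1, 1) \to M$.
\end{enumerate}
The connections generating hyperbolic projective structures form an open set in the $C^{1}$ topology.
\end{lemma}

\begin{proof}
If \eqref{br3} holds, the pseudodistance dominates a positive multiple of the $h$-distance, so \eqref{br1} holds. If $f:\rea \to M$ is projective, the maps $\tau \mapsto f(R\tau)$ with $R \to \infty$ show that the pseudodistance vanishes on its image. Hence \eqref{br1} implies \eqref{br2}.

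Suppose $\nabla_{j} \to \nabla$ in $C^{1}$ and $f_{j}:(-1, 1) \to M$ are projective maps for $\nabla_{j}$ with $|f_{j}'(0)| \to \infty$. After replacing $f_{j}(\tau)$ by $f_{j}(\tau/2)$, each is smooth on $[-1, 1]$. Let $\tau_{j}$ maximize $(1 - |\tau|)|f_{j}'(\tau)|$, and set
\[
m_{j} = |f_{j}'(\tau_{j})|, \qquad R_{j} = \tfrac{1}{2}(1 - |\tau_{j}|)m_{j}, \qquad \tilde{f}_{j}(\tau) = f_{j}(\tau_{j} + \tau/m_{j}).
\]
Then $R_{j} \to \infty$, $|\tilde{f}_{j}'(0)| = 1$, and $|\tilde{f}_{j}'| \leq 2$ on $[-R_{j}, R_{j}]$. The corresponding functions $Z_{j}$ satisfy $Z_{j}(0) = 1$ and $Z_{j} \geq 2^{-1/2}$. By \eqref{system}, $Z_{j}''$ is uniformly bounded, and positivity of $Z_{j}$ on $[-1, 1]$ then bounds $Z_{j}'(0)$. The coefficients $\X_{j}$ and $Q_{j}$ converge uniformly to $\X$ and $Q$. By the Arzel\`a-Ascoli theorem a subsequence of $(T_{j}, Z_{j}, Z_{j}')$ converges locally uniformly to a solution of \eqref{system} on $\rea$, so \eqref{br2} fails for $\nabla$.

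Because the linear fractional automorphisms of $(-1, 1)$ act transitively by isometries, \eqref{br3} is equivalent to a uniform bound on $|f'(0)|$. Taking $\nabla_{j} = \nabla$ therefore shows that \eqref{br2} implies \eqref{br3}. Taking nonhyperbolic $\nabla_{j}$ shows that the nonhyperbolic connections form a closed set.
\end{proof}

\section{Geodesic nets and their energy}\label{netsection}
Fix $\nabla \in \en$. Let $\loads = \bigoplus_{x \in M}T_{x}M$ be the vector space of finitely supported sections of $TM$. Any section $\si$ of $T^{\ast}M$, continuous or not, defines a linear functional $\si(F) = \sum_{x}\si_{x}(F_{x})$ on $\loads$, and every linear functional on $\loads$ has this form.

\begin{definition}
An \emph{edge} is a pair $(\ga, u)$ comprising a nonconstant $\nabla$-geodesic $\ga:[a, b] \to M$ and a Lipschitz function $u:[a, b] \to \rea$. Its \emph{energy}, \emph{mass}, and \emph{load} are
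\begin{align*}
\E(\ga, u) &= \int_{a}^{b}\left(\dot{u}^{2} + P(\dot{\ga}, \dot{\ga})u^{2}\right)dt, \qquad \mass(\ga, u) = \int_{a}^{b}|\dot{\ga}|^{2}u^{2}\,dt,\\
\partial(\ga, u) &= u(a)^{2}\dot{\ga}(a) - u(b)^{2}\dot{\ga}(b) \in \loads.
\end{align*}
A \emph{net} $\N$ is a finite, possibly empty, list of edges. Its energy, mass, and load are the sums of those of its edges. It is \emph{balanced} if $\partial \N = 0$.
\end{definition}

Edges may cross and overlap. An endpoint at which $u$ vanishes contributes no load. For $c > 0$, replacing the parameter $t$ by $ct$ and $u$ by $\sqrt{c}\,u$ changes none of the three quantities.

\begin{lemma}\label{identitylemma}
For every net $\N$ and every smooth one-form $\si$,
\begin{align}\label{identity}
\E(\N) - \si(\partial \N) = \sum_{(\ga, u) \in \N}\int \left((\dot{u} + \si(\dot{\ga})u)^{2} + P^{\si}(\dot{\ga}, \dot{\ga})u^{2}\right)dt.
\end{align}
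Moreover, there is a net for $\nabla^{\si}$ with the same number of edges, the same mass, and the same load as $\N$, whose energy is \eqref{identity}.
\end{lemma}

\begin{proof}
Along an edge let $w = \si(\dot{\ga})$, so that $\dot{w} = (\nabla_{\dot{\ga}}\si)(\dot{\ga})$. By \eqref{ptransform}, the integrand in \eqref{identity} equals
\[
\dot{u}^{2} + P(\dot{\ga}, \dot{\ga})u^{2} + \tfrac{d}{dt}(wu^{2}).
\]
Integrating and summing gives \eqref{identity}. Let $\dot{\phi} = w$. Then $d\tilde{t} = e^{2\phi}dt$ defines an affine parameter for $\nabla^{\si}$. With $\tilde{u} = e^{\phi}u$, substitution shows that mass and load are unchanged and that the $\nabla^{\si}$-energy is the integral in \eqref{identity}.
\end{proof}

Let $\La_{0}$ be the infimum of $\E/\mass$ over edges of positive mass for which $u$ vanishes at both endpoints. For $k \geq 1$ let $\La_{k}$ be its infimum over balanced nets of positive mass with at most $k$ edges. Let $\La = \inf_{k}\La_{k}$. Then
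\[
\La_{0} \geq \La_{1} \geq \dots \geq \La \geq \min_{v \in SM}P(v, v).
\]
By Lemma \ref{identitylemma} these numbers depend only on $\en$ and $h$. Their signs do not depend on $h$.

The study of hyperbolicity through \eqref{hill} goes back to \cite{Kobayashi-hyperbolic, Wu}. Lemma \ref{linelemma} puts it in the variational form needed here.

\begin{lemma}\label{linelemma}
A projective structure on $M$ is hyperbolic if and only if $\La_{0} > 0$.
\end{lemma}

\begin{proof}
Let $(\ga, u)$ be an edge with $u$ vanishing at its ends, and suppose \eqref{hill} has a positive solution $y$ along it. Put $d\tau = y^{-2}dt$, $f(\tau) = \ga(t)$, and $U = u/y$. Then $f$ is a projective map, and integration by parts gives
\begin{align}\label{projectiveform}
\E(\ga, u) = \int (U')^{2}\,d\tau, \qquad \mass(\ga, u) = \int |f'|^{2}U^{2}\,d\tau.
\end{align}

Suppose the structure is hyperbolic. No nontrivial solution $y$ of \eqref{hill} has two zeros. Otherwise $\int y^{-2}dt$ would map the interval between consecutive zeros onto $\rea$, contrary to Lemma \ref{brodylemma}. Hence along any edge there is a positive solution, obtained by adding suitable solutions vanishing at the two endpoints. Normalize it so that $\tau$ ranges over $[-1, 1]$. Because $U(\pm 1) = 0$,
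\[
\int_{-1}^{1}\left((U')^{2} - \frac{U^{2}}{(1 - \tau^{2})^{2}}\right)d\tau = \int_{-1}^{1}\left(U' + \frac{\tau U}{1 - \tau^{2}}\right)^{2}d\tau \geq 0.
\]
With \eqref{projectiveform} and \eqref{br3} of Lemma \ref{brodylemma} this gives $\La_{0} \geq C^{-2}$.

Conversely, suppose $\La_{0} > 0$ and let $f:(-1, 1) \to M$ be a projective map. Fix a smooth $U$ compactly supported in $(-1, 1)$ and equal to $1$ on $[-\tfrac{1}{2}, \tfrac{1}{2}]$. By \eqref{projectiveform},
\begin{align}\label{l2bound}
\int |f'|^{2}U^{2}\,d\tau \leq \La_{0}^{-1}\int (U')^{2}\,d\tau.
\end{align}
By \eqref{system}, $\zeta = Z'/Z$ satisfies $\zeta' + \zeta^{2} = -Q(T)|f'|^{2}$. Multiplying by $U^{2}$, integrating by parts, and using $2\zeta UU' \leq \tfrac{1}{2}\zeta^{2}U^{2} + 2(U')^{2}$ yields
\[
\int \zeta^{2}U^{2}\,d\tau \leq \left(4 + 2\La_{0}^{-1}\max|Q|\right)\int (U')^{2}\,d\tau.
\]
Hence the oscillation of $\log|f'| = -2\log Z$ on $[-\tfrac{1}{2}, \tfrac{1}{2}]$ is bounded independently of $f$. Together with \eqref{l2bound} this bounds $|f'(0)|$, and Lemma \ref{brodylemma} shows the structure is hyperbolic.
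\end{proof}

\section{Projective structures containing a connection of negative Ricci curvature}\label{dualitysection}
This section shows that balanced nets are the only obstruction to lowering the Ricci curvature within a projective class.

\begin{theorem}\label{dualitytheorem}
For every projective structure $\en$ on $M$,
\begin{align}\label{duality}
\sup_{\si}\,\min_{v \in SM}P^{\si}(v, v) = \inf\left\{\frac{\E(\N)}{\mass(\N)} : \partial \N = 0,\ \mass(\N) > 0\right\} = \La,
\end{align}
where $\si$ ranges over smooth one-forms. In particular, $\en$ contains a connection with negative Ricci curvature if and only if $\La > 0$.
\end{theorem}

That the supremum is at most $\La$ is immediate from \eqref{identity}. The proof of the opposite inequality has three steps.
\begin{itemize}
\item Lemma \ref{hahnbanachlemma} produces a bounded section of $T^{\ast}M$ satisfying an inequality for every edge.
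\item Lemma \ref{weaklemma} shows that this section is measurable and satisfies the desired differential inequality weakly.
\item Lemma \ref{smoothinglemma} smooths it with an arbitrarily small loss.
\end{itemize}
Write $\bar{P} = P - \La h$ and $\bar{\E} = \E - \La \mass$. By the definition of $\La$, $\bar{\E}$ is nonnegative on balanced nets.

\begin{lemma}\label{hahnbanachlemma}
There is a bounded, not necessarily continuous, section $\si$ of $T^{\ast}M$ such that, for every edge $(\ga, u)$ defined on $[a, b]$,
\begin{align}\label{edgeinequality}
u(a)^{2}\si(\dot{\ga}(a)) - u(b)^{2}\si(\dot{\ga}(b)) \leq \int_{a}^{b}\left(\dot{u}^{2} + \bar{P}(\dot{\ga}, \dot{\ga})u^{2}\right)dt.
\end{align}
\end{lemma}

\begin{proof}
For $F \in \loads$ define $\mu(F) = \inf\{\bar{\E}(\N) : \partial \N = F\}$. By compactness there is $t_{0} > 0$ such that each $\nabla$-geodesic with initial velocity $v \in SM$ exists on $[0, t_{0}]$ and has speed at most $2$ there. With $u = \sqrt{c}\,(1 - t/t_{0})$ it is an edge with load $cv$ and $\bar{\E} \leq Cc$. Taking unions of such edges shows that
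\[
\mu(F) \leq C\sum_{x}|F_{x}|.
\]
The union of nets with loads $F$ and $-F$ is balanced, so also $\mu(F) \geq -C\sum_{x}|F_{x}|$. Thus $\mu$ is real valued and $\mu(0) = 0$. Taking unions shows that $\mu$ is subadditive, and rescaling the functions $u$ shows that it is positively homogeneous.

By the algebraic Hahn-Banach theorem there is a linear functional $\si \leq \mu$ on $\loads$. Viewed as a section of $T^{\ast}M$, it satisfies $|\si| \leq C$. The inequality $\si(\partial(\ga, u)) \leq \bar{\E}(\ga, u)$ is \eqref{edgeinequality}.
\end{proof}

A symmetric two-tensor $B$ with distributional coefficients is \emph{weakly nonnegative} if, in each chart of some atlas, $B(v, v)$ is a nonnegative distribution for every constant vector $v$. By polarization this means that $B$ is a Radon measure with values in positive semidefinite forms, so the condition does not depend on the atlas. For a bounded measurable one-form $\si$, let $B[\si]$ denote the symmetric part of the distribution $\bar{P} + \nabla \si - \si \otimes \si$. For smooth $\si$ it equals $P^{\si} - \La h$.

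\begin{lemma}\label{weaklemma}
A bounded section $\si$ satisfying \eqref{edgeinequality} for all edges is Lebesgue measurable, and $B[\si]$ is weakly nonnegative.
\end{lemma}

\begin{proof}
Work in a small coordinate ball, in which $\nabla$ has Christoffel tensor $\Gamma$. For points $x$ and $x + \xi$ of the ball, the short $\nabla$-geodesic $\ga:[0, 1] \to M$ joining them has speed $O(|\xi|)$, and Taylor expansion of the geodesic equation gives
\begin{align}\label{velocities}
\dot{\ga}(0) = \xi + \tfrac{1}{2}\Gamma_{x}(\xi, \xi) + O(|\xi|^{3}), \qquad \dot{\ga}(1) = \xi - \tfrac{1}{2}\Gamma_{x}(\xi, \xi) + O(|\xi|^{3}).
\end{align}
Taking $u = 1$ in \eqref{edgeinequality} and using that $\si$ is bounded yields $(\si_{x + \xi} - \si_{x})(\xi) \geq -C|\xi|^{2}$. With covectors identified with vectors by means of the coordinates, this says that $x \mapsto \si_{x} + Cx$ is a monotone map. A monotone map from an open subset of $\rea^{n}$ to $\rea^{n}$ is continuous outside a set of Lebesgue measure zero \cite{Alberti-Ambrosio}. Hence $\si$ is measurable.

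Fix $v \neq 0$ and let $\ga:[0, \ep] \to M$ be the short $\nabla$-geodesic from $x$ to $x + \ep v$. Put $w_{0} = \si(\dot{\ga}(0))$ and $w_{\ep} = \si(\dot{\ga}(\ep))$. Taking $u(t) = 1 - w_{0}t$ in \eqref{edgeinequality} gives
\[
w_{\ep} - w_{0} \geq \ep\left(2w_{0}w_{\ep} - w_{0}^{2} - \bar{P}_{x}(v, v)\right) - C\ep^{2}.
\]
Substituting \eqref{velocities}, rescaled to the interval $[0, \ep]$, and dividing by $\ep$ yields
\begin{align*}
\frac{\si_{x + \ep v}(v) - \si_{x}(v)}{\ep} &\geq \tfrac{1}{2}(\si_{x} + \si_{x + \ep v})(\Gamma_{x}(v, v))\\
&\quad + 2\si_{x}(v)\si_{x + \ep v}(v) - \si_{x}(v)^{2} - \bar{P}_{x}(v, v) - C\ep,
\end{align*}
with $C$ locally uniform in $x$. Multiply by a nonnegative test function, integrate in $x$, and let $\ep \to 0$. Translation is continuous in $L^{1}_{\mathrm{loc}}$, so in the sense of distributions
\[
\partial_{v}(\si(v)) \geq \si(\Gamma(v, v)) + \si(v)^{2} - \bar{P}(v, v).
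\]
This is the inequality $B[\si](v, v) \geq 0$.
\end{proof}

Because $\si$ may be discontinuous, local mollifications of it need not be uniformly close to one another, and patching them with a partition of unity could destroy the inequality. Instead $\si$ is averaged over diffeomorphisms, in the manner of de Rham's regularization \cite{deRham}.

\begin{lemma}\label{smoothinglemma}
Let $\si$ be a bounded measurable one-form with $B[\si]$ weakly nonnegative. For every $\ep > 0$ there is a smooth one-form $\tilde{\si}$ with $B[\tilde{\si}] \geq -\ep h$.
\end{lemma}

\begin{proof}
After modification on a null set, $\si$ can be assumed Borel. Choose vector fields $X_{1}, \dots, X_{m}$ spanning every tangent space. For $z \in \rea^{m}$ let $\phi_{z}$ be the composition of their flows for the times $z_{1}, \dots, z_{m}$. There is a ball around $0$ on which $z \mapsto \phi_{z}(x)$ is a submersion for every $x \in M$. For small $\eta > 0$ let $\rho$ be a smooth probability density supported in $\{|z| < \eta\}$, and define
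\[
\tilde{\si} = \int \phi_{z}^{\ast}\si\,\rho(z)\,dz.
\]
Locally, $n$ of the variables $z_{i}$ can be replaced by the coordinates of $y = \phi_{z}(x)$. Integrating out the others expresses $\tilde{\si}_{x}$ as the integral of $\si_{y}$ against a kernel smooth in $(x, y)$. Hence $\tilde{\si}$ is smooth.

The pullback $\phi_{z}^{\ast}B[\si]$ is weakly nonnegative. The tensors $\phi_{z}^{\ast}\nabla - \nabla$ and $\phi_{z}^{\ast}\bar{P} - \bar{P}$ are uniformly $O(|z|)$. Since $\si$ is bounded, $\phi_{z}^{\ast}B[\si] - B[\phi_{z}^{\ast}\si]$ is a bounded tensor of size $O(|z|)$. Hence $B[\phi_{z}^{\ast}\si] + C\eta h$ is weakly nonnegative for $|z| < \eta$, with $C$ independent of $\eta$. By Jensen's inequality,
\[
\tilde{\si}(v)^{2} \leq \int (\phi_{z}^{\ast}\si)(v)^{2}\rho(z)\,dz,
\]
and the other terms of $B$ are affine in the one-form. Averaging therefore gives $B[\tilde{\si}] \geq -C\eta h$ weakly, and so pointwise. It suffices to take $C\eta \leq \ep$.
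\end{proof}

\begin{proof}[Proof of Theorem \ref{dualitytheorem}]
If $P^{\si} \geq \la h$, then \eqref{identity} gives $\E \geq \la\mass$ on balanced nets, so $\la \leq \La$. Conversely, Lemmas \ref{hahnbanachlemma}, \ref{weaklemma}, and \ref{smoothinglemma} give, for every $\ep > 0$, a smooth $\tilde{\si}$ with $P^{\tilde{\si}} \geq (\La - \ep)h$. This proves \eqref{duality}. The last claim follows because $SM$ is compact.
\end{proof}

\begin{remark}
By Lemma \ref{linelemma} and Theorem \ref{dualitytheorem}, Kobayashi's theorem for closed manifolds reduces to the inequality $\La_{0} \geq \La$, and its converse would assert that $\La_{0} > 0$ implies $\La > 0$.
\end{remark}

\section{Hyperbolic projective structures without negative Ricci curvature}\label{examplesection}
In this section $\nabla$ is the Levi-Civita connection of a metric $g$, and the auxiliary metric $h$ is taken to be $g$.

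\begin{theorem}\label{maintheorem}
Let $g_{0}$ be a Riemannian metric on $M$, let $W \subset M$ be a nonempty open set, let $K, \ep > 0$, and let $k \geq 1$ be an integer. There is a smooth function $\psi$, supported in $W$ and of $C^{1}$ norm less than $\ep$, such that $g = e^{2\psi}g_{0}$ has the following properties.
\begin{enumerate}
\item\label{main1} Every connection with the same unparametrized geodesics as $g$ satisfies $\ric(v, v) > K$ for some $g$-unit vector $v$.
\item\label{main2} If $g_{0}$ has negative Ricci curvature, then $\La_{k} > 0$ for $g$. In particular, the projective structure of $g$ is hyperbolic.
\item\label{main3} If $g_{0}$ has negative sectional curvature, then the geodesic flow of $g$ is Anosov.
\end{enumerate}
\end{theorem}

The metric $g$ has large positive curvature in a thin tube around a nongeodesic arc. The proof is organized as follows.
\begin{itemize}
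\item Lemma \ref{timelemma} shows that every geodesic spends only a small fraction of its time in the tube.
\item Lemma \ref{obstructionlemma} shows that the curvature along the arc nevertheless survives every projective change.
\item Lemma \ref{densitylemma} controls the short edges of a balanced net, so that Lemma \ref{timelemma} can be applied to nets.
\end{itemize}

Choose a compact embedded $g_{0}$-unit speed arc $c:[0, \ell] \to W$ whose geodesic curvature vector $\kappa$ vanishes nowhere. In a tubular neighborhood let $r$ be the $g_{0}$-distance to the arc and $s$ the parameter of the nearest point. Let $P_{0}$ be the tensor $P$ of $g_{0}$, and let $A$ be the maximum of $|P_{0}(v, v)|$ over $g_{0}$-unit vectors. Put $L = A + K + 2$. Fix a smooth function $\beta \geq 0$, compactly supported in $(0, \ell)$, such that
\begin{align}\label{betachoice}
\int_{0}^{\ell}\beta\,ds > 2L + \ell(A + K) + L\int_{0}^{\ell}|\kappa|\,ds.
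\end{align}
Let $\chi$ be a smooth function equal to $1$ near $0$ and vanishing on $[1, \infty)$. For small $\delta > 0$ define
\[
\psi_{\delta} = -\tfrac{1}{2}\beta(s)r^{2}\chi(r/\delta), \qquad g_{\delta} = e^{2\psi_{\delta}}g_{0}.
\]
The function $\psi_{\delta}$ is smooth and is supported in the tube $\tube_{\delta} = \{r \leq \delta,\ s \in \operatorname{supp}\beta\} \subset W$. In the rest of the section, constants may depend on $\beta$ but not on $\delta$.

The function $\psi_{\delta}$ is $O(\delta^{2})$, its first derivatives are $O(\delta)$, and its second derivatives are $O(1)$. Hence, as $\delta \to 0$, the Christoffel symbols of $g_{\delta}$ converge uniformly to those of $g_{0}$, and the curvature of $g_{\delta}$ remains uniformly bounded.

Along $c$ both $\psi_{\delta}$ and $d\psi_{\delta}$ vanish. Thus $c$ has unit speed and curvature vector $\kappa$ also with respect to $g_{\delta}$. Along $c$ the Hessian of $\psi_{\delta}$ vanishes on $c'$ and equals $-\beta g_{0}$ on the normal space. Where $d\psi_{\delta} = 0$, the conformal change of the Ricci tensor is $-(n-2)\operatorname{Hess}\psi_{\delta} - (\Delta \psi_{\delta})g_{0}$, with $\Delta$ the trace of the Hessian. Consequently the tensor $P_{\delta}$ of $g_{\delta}$ satisfies
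\begin{align}\label{ridge}
P_{\delta}(c', c') = P_{0}(c', c') - \beta.
\end{align}

\begin{lemma}\label{timelemma}
Let $\theta(\delta)$ be the supremum, over unit speed $g_{\delta}$-geodesics $\ga:[0, 1] \to M$, of the Lebesgue measure of $\ga^{-1}(\tube_{\delta})$. Then $\theta(\delta) \to 0$ as $\delta \to 0$.
\end{lemma}

\begin{proof}
Otherwise there are $\theta_{0} > 0$, $\delta_{j} \to 0$, and unit speed $g_{\delta_{j}}$-geodesics $\ga_{j}$ spending time at least $\theta_{0}$ in $\tube_{\delta_{j}}$. Because the Christoffel symbols converge uniformly, a subsequence converges in $C^{1}$ to a unit speed $g_{0}$-geodesic $\ga$. The set of $t$ belonging to infinitely many of the sets $\ga_{j}^{-1}(\tube_{\delta_{j}})$ has measure at least $\theta_{0}$, and for each such $t$ the point $\ga(t)$ lies on $c$.

Hence there are distinct $t_{i} \to t_{\ast}$ with $\ga(t_{i}) = c(s_{i})$, and $s_{i} \to s_{\ast}$. For large $i$ the $s_{i}$ are distinct, because $\ga$ is locally injective. In Fermi coordinates along $\ga$ near $\ga(t_{\ast})$, the normal coordinates of $c$ vanish at these $s_{i}$. Their first and second derivatives therefore vanish at $s_{\ast}$. This forces $\kappa(s_{\ast}) = 0$, a contradiction.
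\end{proof}

\begin{lemma}\label{obstructionlemma}
For all sufficiently small $\delta$ there is no smooth one-form $\si$ with $P_{\delta}^{\si} \geq -Kg_{\delta}$.
\end{lemma}

\begin{proof}
The tensor $P_{\delta}$ is uniformly bounded, and $g_{\delta} = g_{0}$ outside $\tube_{\delta}$. By Lemma \ref{timelemma}, for small $\delta$ every unit speed $g_{\delta}$-geodesic satisfies $\int_{0}^{1}|P_{\delta}(\dot{\ga}, \dot{\ga})|\,dt \leq A + 1$.

Suppose $P_{\delta}^{\si} \geq -Kg_{\delta}$. Given a unit vector $v$, consider the edge on $[0, 1]$ with $\dot{\ga}(0) = v$ and $u = 1 - t$. It has load $v$, mass at most $1$, and energy at most $A + 2$. By \eqref{identity}, $\si(v) \leq A + 2 + K = L$. Thus $|\si| \leq L$ everywhere. By \eqref{ptransform} and \eqref{ridge}, along the arc,
\[
\tfrac{d}{ds}\si(c') = P_{\delta}^{\si}(c', c') - P_{\delta}(c', c') + \si(c')^{2} + \si(\kappa) \geq \beta - A - K - L|\kappa|.
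\]
The integral of the left side over $[0, \ell]$ is at most $2L$. This contradicts \eqref{betachoice}.
\end{proof}

For a net for $g_{\delta}$ whose edges have unit speed, write $\D(\N) = \sum\int(\dot{u}^{2} + u^{2})\,dt$.

\begin{lemma}\label{densitylemma}
There is a constant $C_{0}$ such that, for all small $\delta$ and every balanced net $\N$ for $g_{\delta}$ with unit speed edges, $u(t)^{2} \leq C_{0}\D(\N)$ at every point of every edge.
\end{lemma}

\begin{proof}
Because $\N$ is balanced, every smooth one-form $\alpha$ satisfies
\begin{align}\label{firstvariation}
\sum_{(\ga, u) \in \N}\int\left(u^{2}(\nabla_{\dot{\ga}}\alpha)(\dot{\ga}) + 2u\dot{u}\,\alpha(\dot{\ga})\right)dt = -\alpha(\partial \N) = 0.
\end{align}
Fix finitely many charts, each with a nonnegative compactly supported cutoff function, such that every point has a neighborhood on which one of the cutoffs equals $1$. Let $(\ga_{\ast}, u_{\ast})$ be an edge of $\N$ and let $p = \ga_{\ast}(t_{\ast})$. Choose one of these charts whose cutoff $\omega$ equals $1$ near $p$. One of its coordinates, $x$, satisfies $|dx(\dot{\ga}_{\ast}(t_{\ast}))| \geq c_{0}$, where $c_{0} > 0$ is a uniform constant. For $\eta > 0$ take
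\[
\alpha = \omega\,\varphi_{\eta}(x - x(p))\,dx, \qquad \varphi_{\eta}(z) = \tanh(z/\eta).
\]
Uniformly in $\eta$ and $\delta$, the form $\alpha$ is bounded and $\nabla \alpha = \omega\varphi_{\eta}'\,dx \otimes dx + O(1)$. Since $\omega\varphi_{\eta}' \geq 0$, the contributions of this term on all other edges can be discarded from \eqref{firstvariation}. This leaves
\[
\int u_{\ast}^{2}\,\omega\,\varphi_{\eta}'(x(\ga_{\ast}) - x(p))\,dx(\dot{\ga}_{\ast})^{2}\,dt \leq C\D(\N).
\]
The edge extends from $t_{\ast}$ to at least one side, and near $t_{\ast}$ the function $x(\ga_{\ast})$ can be used as the variable of integration. As $\eta \to 0$, $\varphi_{\eta}'$ concentrates at $0$, with integral $1$ on each half-line. The lower limit of the left side is therefore at least $c_{0}u_{\ast}(t_{\ast})^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
It will be shown that $\psi = \psi_{\delta}$ has the required properties for all sufficiently small $\delta$. Claim \eqref{main1} follows from Lemma \ref{obstructionlemma}, because $P_{\delta}^{\si}(v, v) < -K$ implies that the Ricci curvature of $\nabla^{\si}$ on $v$ exceeds $(n-1)K$.

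The following estimate is used for both remaining claims. On an interval of length between $\tfrac{1}{2}$ and $1$, a Lipschitz function satisfies $\max u^{2} \leq 3\int(\dot{u}^{2} + u^{2})\,dt$. A unit speed edge of length at least $\tfrac{1}{2}$ can be subdivided into such intervals, and so
\begin{align}\label{longedge}
\int_{\ga^{-1}(\tube_{\delta})}u^{2}\,dt \leq 3\theta(\delta)\int(\dot{u}^{2} + u^{2})\,dt.
\end{align}

Suppose $P_{0} \geq 2\la g_{0}$ with $0 < \la \leq 1$. On unit vectors $P_{\delta}$ is at least $2\la$ outside $\tube_{\delta}$, and at least $2\la - C_{1}$ inside it, for a constant $C_{1} > 0$. Let $\N$ be a balanced net with at most $k$ edges, which can be assumed to have unit speed. On an edge of length less than $\tfrac{1}{2}$, Lemma \ref{densitylemma} bounds the integral of $u^{2}$ over $\ga^{-1}(\tube_{\delta})$ by $C_{0}\theta(\delta)\D(\N)$. Together with \eqref{longedge} for the other edges, this gives
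\[
\E(\N) \geq \sum\int(\dot{u}^{2} + 2\la u^{2})\,dt - C_{1}(3 + kC_{0})\theta(\delta)\D(\N).
\]
By Lemma \ref{timelemma}, $C_{1}(3 + kC_{0})\theta(\delta) \leq \la$ for small $\delta$, and then $\E(\N) \geq \la\mass(\N)$. Thus $\La_{0} \geq \La_{k} \geq \la$. With Lemma \ref{linelemma} this proves \eqref{main2}.

Suppose the sectional curvatures of $g_{0}$ are at most $-2\la$, with $0 < \la \leq 1$. Those of $g_{\delta}$ are uniformly bounded and are at most $-2\la$ outside $\tube_{\delta}$. Let $Y$ be a compactly supported, piecewise smooth, normal vector field along a complete unit speed $g_{\delta}$-geodesic. Apply \eqref{longedge} to $u = |Y|$, for which $|\dot{u}| \leq |\nabla_{\dot{\ga}}Y|$ almost everywhere. For small $\delta$ this shows that the index form satisfies
\begin{align}\label{indexform}
I(Y, Y) = \int\left(|\nabla_{\dot{\ga}}Y|^{2} - g_{\delta}(R(Y, \dot{\ga})\dot{\ga}, Y)\right)dt \geq \la\int|Y|^{2}\,dt.
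\end{align}
In particular $g_{\delta}$ has no conjugate points.

Let $J$ be a normal Jacobi field bounded on $\rea$, and let $\omega$ be a compactly supported smooth function on $\rea$ equal to $1$ near $0$. For $Y(t) = \omega(t/m)J(t)$, integration by parts gives
\[
I(Y, Y) = m^{-2}\int\omega'(t/m)^{2}|J|^{2}\,dt = O(1/m).
\]
Letting $m \to \infty$ in \eqref{indexform} shows $J = 0$. By a theorem of Eberlein \cite{Eberlein}, the geodesic flow of a closed Riemannian manifold without conjugate points is Anosov if and only if no nonzero normal Jacobi field is bounded on $\rea$. This proves \eqref{main3}.
\end{proof}

\begin{corollary}\label{allmanifoldscorollary}
Suppose $n \geq 3$, or $n = 2$ and $M$ has negative Euler characteristic. There is a $C^{1}$-open set of connections on $M$, containing the Levi-Civita connection of a Riemannian metric, each of which generates a hyperbolic projective structure having no representative with $\ric \leq 0$.
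\end{corollary}

\begin{proof}
Every closed manifold of dimension at least three has a metric of negative Ricci curvature, by a theorem of Lohkamp \cite{Lohkamp}. A surface of negative Euler characteristic has a metric of constant negative curvature. Apply Theorem \ref{maintheorem} with $K = k = 1$, and let $\nabla$ be the Levi-Civita connection of the resulting metric $g$. By Lemma \ref{brodylemma}, all connections sufficiently near $\nabla$ are hyperbolic.

Suppose $\nabla_{j} \to \nabla$ in $C^{1}$, with associated tensors $P_{j}$, and suppose $P_{j}^{\si_{j}} \geq 0$. Applying \eqref{identity} for $\nabla_{j}$ to short edges, as in the proof of Lemma \ref{hahnbanachlemma}, bounds $\si_{j}$ uniformly. By \eqref{ptransform}, $P^{\si_{j}} - P_{j}^{\si_{j}}$ then tends uniformly to $0$. For large $j$ this contradicts \eqref{main1} of Theorem \ref{maintheorem}.
\end{proof}

\begin{remark}
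When $g_{0}$ has negative Ricci curvature, Lemma \ref{obstructionlemma} and Theorem \ref{dualitytheorem} show that the metrics constructed above satisfy $\La_{k} > 0 > -K \geq \La$. Thus they carry finite balanced nets of negative energy, but every such net has more than $k$ edges. Since $k$ is arbitrary, no bound on the number of edges that depends only on the manifold can be imposed in Theorem \ref{dualitytheorem}.
\end{remark}

\section{Translation-invariant projective structures and parallel volumes}\label{torussection}
There remains to compare conditions (N) and (V). Suppose $\nabla$ preserves a volume density $\nu$. Because $\nabla^{\si}\nu = -(n+1)\si \otimes \nu$, the connection $\nabla^{\si}$ preserves some volume density if and only if $\si$ is exact.

\begin{theorem}\label{torustheorem}
For every $n \geq 3$ the torus $\rea^{n}/\mathbb{Z}^{n}$ carries a translation-invariant connection with symmetric, negative definite Ricci tensor that is not projectively equivalent to any connection having both $\ric \leq 0$ and a parallel volume density.
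\end{theorem}

\begin{proof}
Let $e$ be a Euclidean unit vector in $\rea^{n}$. Define a commutative product by
\[
e \circ e = e, \qquad e \circ w = -\tfrac{1}{n-1}w, \qquad w \circ w' = \langle w, w' \rangle e, \qquad w, w' \in e^{\perp}.
\]
Let $\nabla$ be the connection on the torus satisfying $\nabla_{X}Y = X \circ Y$ for constant vector fields. Each multiplication operator $L_{X}$ is trace-free, so $\nabla$ preserves the Euclidean volume. Its curvature is $R(X, Y) = [L_{X}, L_{Y}]$, and hence
\[
\ric(Y, Z) = \operatorname{tr}L_{Y \circ Z} - \operatorname{tr}(L_{Y}L_{Z}) = -\operatorname{tr}(L_{Y}L_{Z}).
\]
For $v = ae + w$, with Euclidean norms, it follows that
\[
P(v, v) = \frac{na^{2} - 2|w|^{2}}{(n-1)^{2}}.
\]
The constant one-form $\si = -\langle e, \cdot \rangle$ satisfies $(\nabla_{v}\si)(v) = -\si(v \circ v) = a^{2} + |w|^{2}$. By \eqref{ptransform},
\[
P^{\si}(v, v) = \frac{na^{2}}{(n-1)^{2}} + \left(1 - \frac{2}{(n-1)^{2}}\right)|w|^{2},
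\]
which is positive definite for $n \geq 3$. Because $\si$ is closed, $\nabla^{\si}$ locally preserves a volume density, and so its Ricci tensor is symmetric. It is the required connection.

Indeed, any projectively equivalent connection with a parallel volume density has the form $\nabla^{d\phi}$ for a function $\phi$ on the torus. For a constant unit vector $w \in e^{\perp}$,
\[
P^{d\phi}(w, w) = -\frac{2}{(n-1)^{2}} + \partial_{w}^{2}\phi - \partial_{e}\phi - (\partial_{w}\phi)^{2}.
\]
This function has negative integral over the torus. Hence the Ricci curvature of $\nabla^{d\phi}$ in the direction $w$ is positive somewhere.
\end{proof}

\begin{remark}
For a connection $\nabla$ preserving a volume density $\nu$, the curved version of the Cheng-Yau equation asks for a function $u$ satisfying
\begin{align}\label{mongeampere}
\det(uP - \nabla du) = u^{-n-2}\nu^{2}, \qquad u > 0, \qquad uP - \nabla du > 0.
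\end{align}
For $\si = -d\log u$, \eqref{ptransform} gives $P^{\si} = u^{-1}(uP - \nabla du)$, so a smooth solution of \eqref{mongeampere} implies (V). On a closed flat projective manifold, hyperbolicity suffices for the existence of a solution \cite{Cheng-Yau, Loftin}. Theorem \ref{maintheorem} shows that without flatness it does not suffice in any dimension $n \geq 2$. Theorem \ref{torustheorem} shows that for $n \geq 3$ even the existence of a representative with symmetric, negative definite Ricci tensor does not suffice. Whether (V) suffices is not addressed here.
\end{remark}

\end{document}
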